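\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\L{\Lambda}
\def\N{\mathcal N}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\PP{\mathbb P^1}
\def\ph{\varphi}
\def\wdw{\wedge\dots\wedge}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{On Chow polylogarithms and motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Bolbachan proved that the reciprocity law for Chow polylogarithms is a formal consequence of skew-symmetry, multiplicativity and functoriality. He deduced this from a Beilinson--Soul\'e vanishing theorem for a complex $\L$, which he conjectured to compute motivic cohomology. We prove the vanishing theorem without skew-symmetry and over any field, and show that skew-symmetry itself follows from the other two equations.

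Our main result is that the conjecture is false. It fails in weight $4$ over every field of characteristic zero. For example, $H^1(\L(\Q,4))$ is infinite-dimensional, while $H^1(\Q,\Q(4))=0$. The weight is optimal: for number fields we prove the conjecture in weights at most $3$.
\end{abstract}

\section{Introduction}

All abelian groups are tensored with $\Q$. Let $f_1,\dots,f_{2m-1}$ be non-zero rational functions on a complex variety $Y$ of dimension $m-1$. Goncharov's \emph{Chow polylogarithm} is the integral
$$\mathcal P_m(Y,f_1\wdw f_{2m-1})=\int_{Y(\C)}\log|f_1|\,d\log|f_2|\wdw d\log|f_{2m-1}|.$$
Evaluated on algebraic cycles, it gives the Beilinson regulator of $\C$ up to a non-zero constant \cite{G05,BFT}. It is multiplicative in each $f_i$ and skew-symmetric. It is also functorial: pull-back along an alteration multiplies it by the degree.

For a discrete valuation $\nu$, the residue $\partial_\nu$ is the linear map with $\partial_\nu(f\wedge u_2\wdw u_n)=\nu(f)\,\bar u_2\wdw\bar u_n$ for units $u_i$. Let $Y$ be smooth and proper of dimension $m$, and let the entries of $a\in\L^{2m}\C(Y)^\times$ be invertible outside an snc divisor. Then we have the reciprocity law
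\begin{equation}\label{eq:rec}
\sum_{D\subset Y}\mathcal P_m(D,\partial_Da)=0.
\end{equation}
Bolbachan \cite{B3} derived \eqref{eq:rec} formally from the three properties above. To separate their roles we use the following groups.

\begin{definition}
Let $K$ be a field. The vector space $T^p_n(K)$ is generated by symbols $[L,a]$, where $L/K$ is finitely generated of transcendence degree $p$ and $a\in(L^\times)^{\otimes n}$. The symbols are linear in $a$, and
$$[L',i(a)]=[L':i(L)]\,[L,a]$$
for every $K$-embedding $i\colon L\to L'$ of such fields. Replacing the tensor power by $\L^nL^\times$, with $p=m-j$ and $n=2m-j$, gives Bolbachan's group $\L(K,m)_j$. We put $\widehat B_m(K)=\L(K,m)_1$ and write $[Y,a]$ for $[K(Y),a]$.
\end{definition}

The main theorem of \cite{B3} says that in characteristic zero $\L(K,m)_j=0$ for $j\le0$ and $m\ge1$. Our first result strengthens it.

\begin{theorem}\label{th:tensor}
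Let $K$ be any field and $p\ge1$.
\begin{enumerate}
\item $T^p_n(K)=0$ for $n\le 2p$.
\item The projection $T^p_{2p+1}(K)\to\widehat B_{p+1}(K)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Thus multiplicativity and functoriality alone imply both skew-symmetry and \eqref{eq:rec}. The range in (1) is optimal, since $\widehat B_m(\C)\ne0$.

\subsection{The complex $\L$ and motivic cohomology}

Outside Section~\ref{sec:tensor} all fields have characteristic zero. The sum of the residues on an snc model makes $\L(K,m)$ a complex \cite{B1,B2}.

Put $\square=\PP\setminus\{1\}$. A cycle on $\square^n$ is \emph{admissible} if it meets properly all the faces, which are cut out by equations $z_i=0,\infty$. Let $\N(K,m)_j$ be the space of admissible codimension $m$ cycles on $\square^{2m-j}$ which are alternating under permutations and inversions of the coordinates. These spaces form a graded-commutative differential algebra. Its cohomology is the motivic cohomology $H^j(K,\Q(m))$, a direct summand of $K_{2m-j}(K)$ \cite{BK,Lev}. There is a morphism of complexes
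$$W\colon\N(K,m)\to\L(K,m),\qquad W(Z)=[Z,z_1\wdw z_n].$$
For the spectrum of a field, Bolbachan's conjecture \cite{B1}, \cite[Section 1.1]{B3} is the following statement.

\begin{conjecture}\label{conj}
The map $W$ is a quasi-isomorphism.
\end{conjecture}

It would turn the main theorem of \cite{B3} into the Beilinson--Soul\'e vanishing conjecture itself. Bolbachan proved that $W$ is bijective on $H^j$ for $j\ge m-1$ \cite{B2}. Put
$$Q^j(K,m)=\operatorname{coker}\bigl(W\colon H^j(K,\Q(m))\to H^j(\L(K,m))\bigr).$$
Here is our main result.

\begin{theorem}\label{th:main}
Conjecture~\ref{conj} is false for every field $K$ of characteristic zero.
\begin{enumerate}
\item There is a canonical Galois-equivariant map $\iota\colon\L^2K_3(\Qb)\to Q^1(\Qb,4)$. For every algebraically closed $K\supset\Qb$, the resulting map to $Q^1(K,4)$ is injective.
\item The space $Q^1(K,4)$ is infinite-dimensional for every $K$.
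\end{enumerate}
\end{theorem}

By Borel's theorem \cite{Bor}, $H^1(\Q,\Q(4))=0$. So over $\Q$ the two complexes do not even have abstractly isomorphic cohomology. The next theorem finds the highest degree in which extra classes occur.

\begin{theorem}\label{th:range}
Let $m\ge1$.
\begin{enumerate}
\item $Q^j(K,m)=0$ for all $K$ and all $j\ge m-2$.
\item If $m\ge4$, then $Q^{m-3}(K(t_1,\dots,t_{m-4}),m)$ is infinite-dimensional for all $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For a number field, Conjecture~\ref{conj} is true in weights $1,2,3$ and false in weight $4$.
\end{corollary}

We do not determine $Q^j(K,m)$ for $1\le j<m-3$. Nor do we decide whether $W$ is always injective on cohomology, so the Beilinson--Soul\'e conjecture is not affected.

\subsection{The extra classes}

Let $A,A'$ be cycles representing elements of $K_3(\Qb)$. Since $K_6(\Qb)=0$, we have $A\cdot A'=dZ$ for some $Z$. Using the homology of $SL_2$, we show that $W(A)\cdot W(A')$ is zero already as an element of $\L(\Qb,4)_2$. Hence $W(Z)$ is a cocycle.

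The main task is to detect this cocycle. From two complex embeddings of the base field we construct a function $\mu$ of a surface with six rational functions. It is not multiplicative, but its defect is a sum over the boundary curves. On the boundary of a threefold these defects cancel. So $\mu\circ d$ is a functional on $\widehat B_4$. It kills all cocycles of $\N$, and its value on $W(Z)$ is a determinant of regulators.

\section{Vanishing without skew-symmetry}\label{sec:tensor}

The argument of this section adapts the filtration by Steinberg elements from \cite[Section 2.2]{B3}.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:line}
Let $M/K$ have transcendence degree $p-1$. Let $a$ be a pure tensor over $M(t)$ whose entries outside $M$ form, in any positions, one of the following lists, where $g\in M$:
$$\text{\rm(i) empty;}\quad \text{\rm(ii) } t-g;\quad \text{\rm(iii) } t,t;\quad \text{\rm(iv) } t,1-t;\quad \text{\rm(v) } t,t,t-g.$$
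Then $[M(t),a]=0$ in $T^p_n(K)$.
\end{lemma}

\begin{proof}
Denote the class by $x$. The embedding $t\mapsto t^2$ has degree $2$. It gives $x=2x$ in case (i), $4x=2x$ in case (iii), and $8x=2x$ in case (v) with $g=0$. In case (ii), the automorphism inverting $t-g$ gives $x=-x$. In case (iv), the automorphism $t\mapsto1/t$ together with (iii) gives $x=-x$.

In case (v) with $g\ne0$, substitute $t\mapsto gt$ and expand. By (i)--(iv) we are reduced to $g=1$. Now apply $t\mapsto t^2$. The two factors of $t^2-1$ contribute equally, by $t\mapsto-t$. So $8x=2x$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $a$ be a pure tensor over $L$. Mark some of its entries, and assume that they generate a field of transcendence degree less than $p$ over $K$. Then $[L,a]$ is a linear combination of classes of pure tensors which have the same marked entries and a pair $h,1-h$ among the unmarked ones. In particular, $[L,a]=0$ if fewer than two entries are unmarked.
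\end{lemma}

\begin{proof}
Choose a subfield $M(t)\subset L$ over which $L$ is finite, such that $M$ contains the marked entries and $t$ is transcendental over $M$. We may assume that $L/M(t)$ is normal. Modulo the classes described in the lemma, $[L,a]$ depends only on the element $\xi\in K^M_r(L)$ defined by the $r$ unmarked entries.

We may average $\xi$ over $\operatorname{Aut}(L/M(t))$. The average is a rational multiple of the restriction of the norm of $\xi$ \cite[Chapter 7]{GS}. So we may assume $L=M(t)$. After a finite extension of $M$, we may assume that every entry lies in $M$ or has the form $t-g$. We have $\{t-g,t-g\}=0$ and, for $g\ne g'$,
$$\Bigl\{\frac{t-g}{g'-g},\frac{t-g'}{g-g'}\Bigr\}=0.$$
These relations reduce the number of entries outside $M$ to at most one. Now apply Lemma~\ref{lem:line}(i),(ii).
\end{proof}

\subsection{The proof of Theorem \ref{th:tensor}}

(1) Apply Lemma~\ref{lem:step} repeatedly, each time marking the new pair $h_l,1-h_l$. We can continue as long as $K(h_1,\dots,h_l)$ has transcendence degree less than $p$. Since $2l\le n\le2p$, the only tensors that survive have $n=2p$ and consist of $p$ pairs with $h_1,\dots,h_p$ algebraically independent. They are defined over $K(h_1,\dots,h_p)$ and vanish by Lemma~\ref{lem:line}(iv).

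(2) We must show that a tensor with two equal entries $h_1,h_1$ has zero class. Mark these entries and proceed in the same way. The surviving tensors consist of $h_1,h_1$, the pairs $h_i,1-h_i$ for $2\le i\le p$, and one more entry. Here $h_1,\dots,h_p$ are algebraically independent. By averaging we may assume that the last entry lies in $K(h_1,\dots,h_p)$. Factor it into linear factors in $t=h_1$ over a finite extension of $K(h_2,\dots,h_p)$. Lemma~\ref{lem:line}(iii),(v) finishes the proof. \qed

\section{The map $W$ in degree $m-2$}

Both $\N$ and $\L$ have base change maps for field extensions and commute with filtered unions of fields. For a finite extension $K'/K$ they have a trace, which regards a $K'$-variety as a $K$-variety. All these maps commute with $W$. Base change followed by trace is multiplication by $[K':K]$. For a Galois extension, the opposite composition is the sum of the conjugates. Over an algebraically closed field, $\L$ has the graded-commutative product $[Y,a]\cdot[Y',a']=[Y\times Y',a\wedge a']$, and $W$ is multiplicative.

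\subsection{Invariants}

An element of an exterior power is \emph{decomposable} if it is a rational multiple of a product $f_1\wdw f_n$. Residues of decomposable elements are decomposable.

\begin{definition}
An invariant of type $(p,n)$ is a function $\theta(L,a)$ with values in a $\Q$-vector space, where $L/K$ is finitely generated of transcendence degree $p$ and $a\in\L^nL^\times$ is decomposable. We require $\theta(L,qa)=q\,\theta(L,a)$ for $q\in\Q$, and $\theta(L',i(a))=[L':i(L)]\,\theta(L,a)$ for every $K$-embedding $i\colon L\to L'$.
\end{definition}

An invariant need not be additive in $a$. For an irreducible admissible cycle $Z$ put $\theta(Z)=\theta(K(Z),z_1\wdw z_n)$, and extend linearly. Alternation does not change this value. For $\theta$ of type $(p-1,n-1)$ put
$$d^*\theta(L,a)=\sum_\nu\theta(K(\nu),\partial_\nu a),$$
where $\nu$ runs over all divisorial valuations of $L/K$ and $K(\nu)$ is the residue field. For $\theta(L,a)=[L,a]$ the next lemma is contained in \cite{B1,B2}. We need to know that it does not use additivity.

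\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item Let $Y$ be a smooth proper model of $L$, and let the entries of $a$ be invertible outside an snc divisor $\Delta$. Then only the components of $\Delta$ contribute to $d^*\theta(L,a)$.
\item The function $d^*\theta$ is an invariant of type $(p,n)$.
\item For every admissible cycle $Z$ we have $d^*\theta(Z)=\theta(dZ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the center $\zeta$ of $\nu$ on some model has dimension $e\le p-2$. Suppose also that $a$ is a multiple of a product in which all but $k\le p-e$ entries are units at $\zeta$. We claim that $\nu$ does not contribute.

This is clear for $k=0$. Otherwise $\partial_\nu a=g_1\wdw g_{k-1}\wedge\xi$ with $\xi$ decomposable over $K(\zeta)$. If $K(\zeta)(g_1,\dots,g_{k-1})$ has transcendence degree less than $p-1$, enlarge it to a field $M$ such that $K(\nu)$ is finite over a rational function field $M(t)$. Then $t\mapsto t^2$ gives $\theta=2\theta$. In the remaining case $k-1=p-1-e\ge1$, and the $g_i$ are algebraically independent over $K(\zeta)$. Then $g_1\mapsto1/g_1$ gives $\theta=-\theta$. This proves the claim.

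(1) At most $p-e$ components of $\Delta$ pass through a point $\zeta$ of dimension $e$. So the units at $\zeta$ have codimension at most $p-e$ in the span of the entries of $a$, and the claim applies.

(2) Let $\nu'$ extend $\nu$ to $L'$ with ramification index $e_{\nu'}$. Then $\partial_{\nu'}a=e_{\nu'}\partial_\nu a$, and $\sum_{\nu'}e_{\nu'}[K(\nu'):K(\nu)]=[L':L]$.

(3) Let $Z$ be irreducible, and consider the center $\zeta$ of $\nu$ on its closure in $(\PP)^n$. If some $z_i$ equals $1$ at $\zeta$, then $\partial_\nu a=0$. Otherwise $\zeta\in Z$, and by admissibility at most $p-\dim\zeta$ coordinates are non-units at $\zeta$. By the claim, $\nu$ contributes only if $\zeta$ is the generic point of a component $Z'$ of a codimension one face of $Z$, say $z_i=0$ or $z_i=\infty$. The sum of $|\nu(z_i)|\,[K(\nu):K(Z')]$ over such $\nu$ is the multiplicity of $Z'$. The signs are those of $d=\sum(-1)^{i-1}(\partial_i^0-\partial_i^\infty)$.
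\end{proof}

\subsection{The proof of Theorem \ref{th:range}(1)}

By \cite{B2} and Theorem~\ref{th:tensor} we may assume $j=m-2\ge1$. Using traces, we may assume that $K$ is algebraically closed. Put $n=m+1$. For functions $f_i$ on a proper variety $Y$, let $\{f_1,\dots,f_r\}_Y$ be the alternation of the push-forward of $Y$ to $(\PP)^r$, restricted to $\square^r$.

We use the following result, stated in \cite[Section 1.1]{B2}.
\begin{quote}
$(\dagger)$ On a smooth projective variety, a product $f_1\wdw f_r$ with snc support is a linear combination of products $g_1\wdw g_r$ with snc support in which no two of the divisors $\dv g_i$ have a common component.
\end{quote}
Call a tuple of functions on a smooth projective curve \emph{disjoint} if their divisors have pairwise disjoint supports. As in \cite{GM,B2}, let $\mathcal M\subset\N(K,m)_{m-1}$ be the image of the degree $m-1$ part of $\Sym^m\N(K,1)$. Put
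$$J=\mathcal M+d\bigl(\N(K,m)_{m-2}\cap\ker W\bigr).$$
The new point in the next lemma, compared with \cite{B2}, is that only boundaries of elements of $\ker W$ are used.

\begin{lemma}\label{lem:J}
There is a linear map $\L(K,m)_{m-1}\to\N(K,m)_{m-1}/J$ which sends $[C,f_1\wdw f_n]$ to $\{f_1,\dots,f_n\}_C$ for every disjoint tuple.
\end{lemma}

\begin{proof}
We first prove multiplicativity. Let $(f,f_2,\dots,f_n)$ and $(g,f_2,\dots,f_n)$ be disjoint, with $f\ne1$. Following Totaro \cite{Tot}, put
$$X=\Bigl\{u,\frac{f\cdot(u-g)}{u-fg},f_2,\dots,f_n\Bigr\}_{C\times\PP}.$$
The first two coordinates define a family of curves in $\square^2$ over $C$. Over a point where $f$ and $g$ are units the fibre is admissible. At all other points $f_2,\dots,f_n$ are units. Hence $X$ is admissible.

The part of $dX$ which dominates $C$ is $\{fg,f_2,\dots\}_C-\{f,f_2,\dots\}_C-\{g,f_2,\dots\}_C$. The components over zeros and poles of $f$ and $g$ are coordinate lines, which alternation kills. The components over zeros and poles of the $f_i$ lie in $\mathcal M$. Finally, $W(X)=0$, because $T^1_2(K(C))=0$. So the cycles of disjoint tuples are multiplicative modulo $J$.

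Next take a linear relation in $\L^nK(C)^\times$ between disjoint tuples. After alternating, it holds in the tensor power. Let $\Sigma$ be the union of all the supports. Choose pairwise disjoint finite sets $R_1,\dots,R_n\subset C\setminus\Sigma$ and functions $\pi_{x,i}$, for $x\in\Sigma$, such that $\dv\pi_{x,i}-x$ is supported in $R_i$. The functions with support in $\Sigma\cup R_i$ have a basis consisting of the $\pi_{x,i}$ and of functions with support in $R_i$. Expand the $i$-th entry of each tuple in this basis. Only disjoint tuples occur during the expansion, so the relation holds for the cycles modulo $J$.

By $(\dagger)$ we obtain a linear map on $\L^nK(C)^\times$. These maps respect the relation for finite extensions, since the pull-back of a disjoint tuple is disjoint.
\end{proof}

Now let $z\in\L(K,m)_{m-2}$ be a cocycle. Write it as a combination of elements $[S,g_1\wdw g_{m+2}]$ as in $(\dagger)$. A point of indeterminacy of $g_i$ is a crossing of two components of $\dv g_i$, and the other functions are units there. Blowing up such points, we may assume that all the $g_i$ are morphisms to $\PP$. Then $\{g_1,\dots,g_{m+2}\}_S$ is admissible, and its boundary consists of disjoint tuples. So $z=W(Z)$ for a cycle $Z$, and $dZ\in J$ by Lemma~\ref{lem:J}. Changing $Z$ by an element of $\ker W$, we may assume $dZ\in\mathcal M$.

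The complex $\N(K,1)$ has cohomology only in degree $1$. Hence $\Sym^m\N(K,1)$ has cohomology only in degree $m$. In that degree it maps isomorphically onto $\N(K,m)_m$. So any lift of $dZ$ to $\Sym^m\N(K,1)$ is closed, and therefore exact. Thus $dZ=dZ'$, where $Z'$ is a sum of products with a factor in $\N(K,1)_{\le0}$. By Theorem~\ref{th:tensor}, $W(Z')=0$. So $Z-Z'$ is a cocycle which maps to $z$. \qed

\section{A functional on $\widehat B_4(K)$}

In this section $K$ is algebraically closed and $\sigma,\tau\colon K\to\C$ are two embeddings. A subscript $\sigma$ or $\tau$ means that a quantity defined over $\C$ is computed after the corresponding base change. For $A\in\N(K,2)_1$ we write $P_\sigma(A)$ for the Chow dilogarithm of $\sigma W(A)$. Our goal is the following theorem.

\begin{theorem}\label{th:lambda}
There are an invariant $\mu$ of type $(2,6)$ and a linear map $\lambda\colon\widehat B_4(K)\to\R$ such that
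\begin{align*}
\lambda(W(Z))&=\mu(dZ)&&\text{for }Z\in\N(K,4)_1,\\
\mu(A\cdot A')&=10\bigl(P_\sigma(A)P_\tau(A')-P_\tau(A)P_\sigma(A')\bigr)&&\text{for }A,A'\in\N(K,2)_1.
\end{align*}
\end{theorem}

A \emph{$k$-form} on a $\Q$-vector space $V$ is a linear map $\L^kV\to\R$. Forms are multiplied by the signed sum over shuffles, with no normalizing factor.

\subsection{Curves}

Let $C$ be a smooth projective complex curve. Write $P^C$ for the $3$-form $\mathcal P_2(C,\cdot)$ on $\C(C)^\times$. For $\eta=g\wedge h$ put $\Omega(\eta)=d\log|g|\wedge d\log|h|$. In a local coordinate this differential form is $O(1/|z|)$, and its integral is zero by Stokes' theorem.

For a $\Q$-divisor $E$ of degree zero, let $G_E$ be its Green function. It is real, unique up to a constant, and $G_E-\operatorname{ord}_x(E)\log|z|$ is harmonic near each point $x$. Put
$$\langle E,\eta\rangle=\int_CG_E\,\Omega(\eta).$$
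Such integrals are the simplest Hodge correlators \cite{G19}. For a finite map $\ph\colon C'\to C$, the trace of $G_{E'}$ is $G_{\ph_*E'}$. Hence
\begin{equation}\label{eq:green}
\langle\dv f,\eta\rangle=P^C(f\wedge\eta),\qquad \langle E',\ph^*\eta\rangle=\langle\ph_*E',\eta\rangle.
\end{equation}
Both $P^C$ and $\langle E,\cdot\rangle$ vanish on products with a constant entry.

A \emph{base} on $C$ is a $\Q$-divisor $b$ of degree one. It attaches to each $x\in C$ the $2$-form $\phi(x)=\langle x-b,\cdot\rangle$. For fixed $\eta$, the function $\phi(x)(\eta)$ is bounded in $x$, since $\Omega(\eta)\in L^{3/2}$ and the $G_{x-b}$ can be chosen bounded in $L^3$. Let $v_x$ be the $1$-form $\operatorname{ord}_x$. By \eqref{eq:green},
\begin{equation}\label{eq:three}
\sum_{x\in C}v_x\wedge\phi(x)=3P^C.
\end{equation}
For a curve $C$ over $K$ and a $\Q$-divisor $E$ of degree zero, define a $5$-form on $K(C)^\times$ by
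$$c_C(E)=\langle E,\cdot\rangle_\tau\wedge P^C_\sigma-\langle E,\cdot\rangle_\sigma\wedge P^C_\tau.$$

\subsection{Surfaces}

Let $S$ be a smooth projective surface, for the moment over $\C$. Let $\Delta\subset S$ be an snc divisor with a base $b_D$ on each component $D$. All forms below are forms on $V=\mathcal O(S\setminus\Delta)^\times$. Let $v_D$ be the order along $D$. For a function $\pi$ with $v_D(\pi)=1$, put $r(f)=(f/\pi^{v_D(f)})|_D$. For every form $\alpha$ on $\C(D)^\times$ we have
\begin{equation}\label{eq:res}
\partial_D^*\alpha=v_D\wedge r^*\alpha.
\end{equation}
For $x\in D$ define the $3$-form $\psi^D(x)=\partial_D^*\langle x-b_D,\cdot\rangle$, and extend $\psi^D$ linearly to zero-cycles on $D$. By \eqref{eq:res} it is divisible by $v_D$. For an irreducible curve $E\not\subset\Delta$, let $P^E$ be the Chow dilogarithm of the restriction to the normalization of $E$. Extend $P^E$ linearly in $E$.

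\begin{lemma}\label{lem:Phi}
There is a unique $3$-form $\Phi$ with values in $\NS(S)\otimes\R$ such that
\begin{equation}\label{eq:Phi}
\Phi\cdot E=P^E-\sum_{D}\psi^D(E\cdot D)
\end{equation}
for every divisor $E$ without components in $\Delta$. Moreover, the form
$$\Theta^D=\Phi\cdot D+\sum_{D'\ne D}\psi^{D'}(D\cdot D')$$
satisfies $v_D\wedge\Theta^D=\partial_D^*P^D$.
\end{lemma}

\begin{proof}
Let $\xi\in\L^3V$ and $h\in\C(S)^\times$. Apply \eqref{eq:rec} to $h\wedge\xi$ on a suitable blow-up of $S$. The units at a point $x\in S$ have codimension at most $2$ in $V$. So $\xi$ is a sum of products each containing a unit at $x$. The residue along a curve contracted to $x$ is then a sum of products with a constant entry, and does not contribute. Hence
\begin{equation}\label{eq:recS}
\sum_{E\subset S}\mathcal P_2(E,\partial_E(h\wedge\xi))=0.
\end{equation}
A curve $E\not\subset\Delta$ contributes $\operatorname{ord}_E(h)P^E(\xi)$. By \eqref{eq:green}, a component $D$ with $v_D(h)=0$ contributes $-\psi^D(\dv h\cdot D)(\xi)$. So the right-hand side of \eqref{eq:Phi} vanishes on principal divisors. For each $\xi$ it therefore defines a homomorphism $\Pic(S)\to\R$.

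We show that this homomorphism kills the complex torus $\Pic^0(S)$. Choose a smooth very ample curve $E_0$ transversal to $\Delta$, with $H^1(S,\mathcal O(E_0))=0$. It extends to a holomorphic family of such curves $E_y$, for $y$ near $0$ in $\Pic^0(S)$, such that $E_y-E_0$ has class $y$. Near a point of $E_0\cap D$, a local equation $z$ of $D$ is a coordinate on all the $E_y$. There the integrand of $P^{E_y}(\xi)$ is $O(|\log|z||/|z|)$, uniformly in $y$. Elsewhere it is smooth. The functions $\psi^D(x)(\xi)$ are bounded. So the homomorphism is bounded near $0$. As the torus is compact, it is bounded everywhere on it, and hence zero there. The intersection pairing on $\NS(S)\otimes\R$ is non-degenerate, so $\Phi$ exists and is unique.

For the second statement choose $h$ with $\dv h=D+E$, where $E$ has no components in $\Delta$. Define $r$ using $\pi=h$. Then \eqref{eq:recS} reads
$$P^E+r^*P^D-\sum_{D'\ne D}\psi^{D'}\bigl((D+E)\cdot D'\bigr)=0.$$
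Since $\Phi\cdot E=-\Phi\cdot D$, this says that $\Theta^D=r^*P^D+\psi^D(E\cdot D)$. Multiply by $v_D$ and use \eqref{eq:res}.
\end{proof}

Now let $(S,\Delta,b)$ be defined over $K$. Base change along $\sigma$ or $\tau$ does not change $\NS(S)$. So we can define a $6$-form on $V$ by
\begin{equation}\label{eq:mu}
\mu_{S,\Delta,b}=\Phi_\sigma\cdot\Phi_\tau-\sum_{D_1\ne D_2}\ \sum_{x\in D_1\cap D_2}\psi^{D_1}_\sigma(x)\wedge\psi^{D_2}_\tau(x).
\end{equation}
The first term combines the product of forms with the intersection pairing. The second, which we call \emph{the corner sum}, runs over ordered pairs of components of $\Delta$.

\begin{lemma}\label{lem:base}
For two systems of bases $b$ and $b'$ we have
$$\mu_{S,\Delta,b'}-\mu_{S,\Delta,b}=\sum_D\partial_D^*\,c_D(b_D-b'_D).$$
\end{lemma}

\begin{proof}
We may change one base $b_D$ at a time. Put $\beta=\langle b_D-b'_D,\cdot\rangle$ and $\varepsilon=\partial_D^*\beta$. Then $\psi^D(x)$ changes by $\varepsilon$, and $\Phi$ changes by $-\varepsilon D$. By \eqref{eq:res}, $\varepsilon_\sigma\wedge\varepsilon_\tau=0$. So \eqref{eq:mu} changes by
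$$-\varepsilon_\sigma\wedge\Theta^D_\tau-\Theta^D_\sigma\wedge\varepsilon_\tau=\varepsilon_\tau\wedge\Theta^D_\sigma-\varepsilon_\sigma\wedge\Theta^D_\tau.$$
By \eqref{eq:res} and Lemma~\ref{lem:Phi}, this equals $\partial_D^*(\beta_\tau\wedge P^D_\sigma-\beta_\sigma\wedge P^D_\tau)$.
\end{proof}

\begin{lemma}\label{lem:funct}
Let $(S',\Delta',b')$ be a second triple, and let $\ph\colon S'\to S$ be an alteration with $\ph^{-1}\Delta\subset\Delta'$. Assume that $\ph_*b'_{D'}=b_D$ whenever $D'$ maps onto a component $D$ of $\Delta$. Then for all $a\in\L^6V$,
$$\mu_{S',\Delta',b'}(\ph^*a)=\deg\ph\cdot\mu_{S,\Delta,b}(a).$$
\end{lemma}

\begin{proof}
Restrict all forms on $S'$ to $V$. If $D'$ maps onto $D\subset\Delta$ with ramification index $e$, then $\psi^{D'}(x')=e\,\psi^D(\ph(x'))$ by \eqref{eq:green}. For all other $D'$ we have $\psi^{D'}=0$. Indeed, the residue is zero if $D'$ is not contracted, and has constant entries if it is, as in the proof of Lemma~\ref{lem:Phi}.

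Write $\ph^*D=\widehat D+\sum_{x\in D}X_{D,x}$, where $X_{D,x}$ is the part contracted to $x$ and $\widehat D$ has no contracted components. Put $R=\sum_{D,x}\psi^D(x)X_{D,x}$. Let $E'\not\subset\Delta'$ be a curve which is not contracted. Comparing \eqref{eq:Phi} for $E'$ and for $\ph_*E'$, we find $\Phi\cdot\ph_*E'=\Phi'\cdot E'-R\cdot E'$. Such curves span $\NS(S')$, so $\Phi'=\ph^*\Phi+R$. Therefore
\begin{equation}\label{eq:first}
\Phi'_\sigma\cdot\Phi'_\tau=\deg\ph\cdot\Phi_\sigma\cdot\Phi_\tau+R_\sigma\cdot R_\tau.
\end{equation}

All products $\psi^D_\sigma(x)\wedge\psi^D_\tau(x)$ vanish, as $v_D\wedge v_D=0$. So both $R_\sigma\cdot R_\tau$ and the corner sum of $S'$ are combinations of the forms $\psi^{D_1}_\sigma(x)\wedge\psi^{D_2}_\tau(x)$ with $D_1\ne D_2$ and $x\in D_1\cap D_2$. In the former the coefficient is $X_{D_1,x}\cdot X_{D_2,x}$. In the latter it is the part $(\widehat D_1\cdot\widehat D_2)_x$ of the intersection number which lies over $x$. The projection formula gives
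$$(\widehat D_1\cdot\widehat D_2)_x+\widehat D_1\cdot X_{D_2,x}=\deg\ph,\qquad \widehat D_1\cdot X_{D_2,x}+X_{D_1,x}\cdot X_{D_2,x}=0.$$
Hence the corner sum of $S'$ is $\deg\ph$ times that of $S$, plus $R_\sigma\cdot R_\tau$. Subtracting this from \eqref{eq:first} proves the lemma.
\end{proof}

\subsection{The invariant $\mu$}

Let $C$ be a curve over $K$ and let $a\in\L^kK(C)^\times$ be decomposable. We attach a base $b(a)$ to it. If $a\in\L^kK^\times$, we call $a$ \emph{constant} and allow any base.

Otherwise let $V_a$ be the span of the entries of $a$; it depends only on the line $\Q a$. The non-zero vectors $v_x\in V_a^*$ lie on finitely many rays, and on at least one. For each such ray $\rho$ there is a unique base $\sum_{v_x\in\rho}q_x\,x$ whose coefficients are proportional to the vectors $v_x$. Let $b(a)$ be the average of these bases over the rays. For a finite map $\ph$ we have $v_{x'}=e_{x'}v_{\ph(x')}$, and the ramification indices in a fibre add up to $\deg\ph$. Hence
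\begin{equation}\label{eq:b}
\ph_*b(\ph^*a)=b(a).
\end{equation}

Now let $L/K$ have transcendence degree $2$ and let $a\in\L^6L^\times$ be decomposable. Choose a model $(S,\Delta)$ such that the entries of $a$ lie in $V$, and put
$$\mu(L,a)=\mu_{S,\Delta,b}(a),\qquad\text{where } b_D=b(\partial_Da).$$
The forms $c_D(E)$ kill constant elements. So by Lemma~\ref{lem:base} the arbitrary bases do not affect this number. By \eqref{eq:b}, Lemma~\ref{lem:funct} applies to our bases. It shows that $\mu(L,a)$ does not depend on the model and that $\mu$ is an invariant of type $(2,6)$.

\begin{lemma}\label{lem:prod}
Let $C_1,C_2$ be curves and let $\xi_i\in\L^3K(C_i)^\times$ be decomposable. Write $P_i=P^{C_i}$. Then
$$\mu(K(C_1\times C_2),\xi_1\wedge\xi_2)=10\bigl(P_{1,\sigma}(\xi_1)P_{2,\tau}(\xi_2)-P_{1,\tau}(\xi_1)P_{2,\sigma}(\xi_2)\bigr).$$
\end{lemma}

\begin{proof}
Take $S=C_1\times C_2$, and let $\Delta$ be a union of fibres of the two projections. The residue along $x\times C_2$ is the product of $\xi_2$ with a constant element. So we may use the base $b(\xi_2)$ on all these fibres. Similarly we use $b(\xi_1)$ on all fibres $C_1\times y$. Let $\phi_1,\phi_2$ be the corresponding $2$-forms on $C_1,C_2$.

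Pull all forms back to $V_1\oplus V_2$, where $V_i$ is spanned by the entries of $\xi_i$. Then
$$\psi^{x\times C_2}(y)=v_x\wedge\phi_2(y),\qquad\psi^{C_1\times y}(x)=v_y\wedge\phi_1(x).$$
Let $E$ be a curve dominating both factors. By \eqref{eq:green}, the components of $P^E$ of bidegrees $(1,2)$ and $(2,1)$ add up to $\sum_D\psi^D(E\cdot D)$. The other two components are $\deg(E/C_i)P_i$. Hence $\Phi=P_1\,[\mathrm{pt}\times C_2]+P_2\,[C_1\times\mathrm{pt}]$, and
$$\Phi_\sigma\cdot\Phi_\tau=\Pi,\qquad\text{where }\Pi=P_{1,\sigma}\wedge P_{2,\tau}-P_{1,\tau}\wedge P_{2,\sigma}.$$
By \eqref{eq:three}, the corner sum is
$$\sum_{x,y}\bigl(v_x\wedge\phi_{2,\sigma}(y)\wedge v_y\wedge\phi_{1,\tau}(x)+v_y\wedge\phi_{1,\sigma}(x)\wedge v_x\wedge\phi_{2,\tau}(y)\bigr)=-9\Pi.$$
So \eqref{eq:mu} equals $10\Pi$.
\end{proof}

\subsection{The proof of Theorem \ref{th:lambda}}

Put $\lambda=d^*\mu$. By Lemma~\ref{lem:inv}, it is an invariant of type $(3,7)$ whose value on a cycle $Z$ is $\mu(dZ)$. The formula for $\mu(A\cdot A')$ follows from Lemma~\ref{lem:prod}. It remains to show that $\lambda(L,\cdot)$ extends to a linear map on $\L^7L^\times$.

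Any finite set of decomposable elements has its entries in $\mathcal O(Y\setminus\Delta)^\times$, for some smooth projective model $Y$ of $L$ and some snc divisor $\Delta$. On each component $S$ of $\Delta$, the other components cut out an snc divisor $\Delta_S$. Fix one base $b_C$ on each double curve $C$ of $\Delta$. For a decomposable $a$ with entries in $\mathcal O(Y\setminus\Delta)^\times$, Lemmas~\ref{lem:inv}(1) and~\ref{lem:base} give
$$\lambda(L,a)=\sum_S\mu_{S,\Delta_S,b}(\partial_Sa)+\sum_S\sum_{C\subset\Delta_S}c_C\bigl(b_C-b(\partial_C\partial_Sa)\bigr)(\partial_C\partial_Sa).$$
Each $C$ lies on exactly two components $S,S'$, and $\partial_C\partial_Sa=-\partial_C\partial_{S'}a$. These two elements have the same base. So the double sum is zero. The first sum is linear in $a$. \qed

\section{The extra classes in weight four}

By \cite{B2}, the map $W$ identifies $K_3(\Qb)=H^1(\Qb,\Q(2))$ with the subspace $H^1(\L(\Qb,2))$ of $\widehat B_2(\Qb)$.

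\subsection{Products of classes from $K_3$}

\begin{proposition}\label{prop:zero}
For all $\alpha,\alpha'\in H^1(\L(\Qb,2))$ we have $\alpha\cdot\alpha'=0$ in $\L(\Qb,4)_2$.
\end{proposition}

\begin{proof}
For non-zero linear forms $\ell_0,\dots,\ell_3$ in two variables put
$$\omega(\ell_0,\dots,\ell_3)=\frac{\ell_1}{\ell_0}\wedge\frac{\ell_2}{\ell_0}\wedge\frac{\ell_3}{\ell_0},\qquad \mathfrak b(\ell_0,\dots,\ell_3)=[\PP,\omega(\ell_0,\dots,\ell_3)].$$
The function $\omega$ is alternating and satisfies the homogeneous cocycle identity $\delta\omega=0$. The cocycle $\mathfrak b$ is invariant under $SL_2(\Qb)$. It therefore defines a map $\mathfrak b_*\colon H_3(SL_2(\Qb))\to\widehat B_2(\Qb)$.

Constant entries can be discarded in $\mathfrak b$, since $\L(\Qb,1)_0=0$. So $\mathfrak b$ is zero if two of the forms are proportional. Otherwise it equals $[\PP,t\wedge(1-t)\wedge(t-x)]$, where $x$ is a cross-ratio of their zeros. Thus, under the isomorphism of $\widehat B_2$ with the classical group $B_2$ proved in \cite{B2}, $\mathfrak b$ is the cross-ratio cocycle up to sign. By the Bloch--Wigner theorem \cite{DS}, the image of $\mathfrak b_*$ is the kernel of $B_2(\Qb)\to\L^2\Qb^\times$. This kernel is $H^1(\L(\Qb,2))$.

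We claim that the cocycle $\mathfrak b\cup\mathfrak b$, with values in $\L(\Qb,4)_2$, is the coboundary of an invariant cochain. Let $(t,s)$ be the coordinates on $\PP\times\PP$, and let $\omega_t,\omega_s$ be the two copies of $\omega$. Let $\ell_*$ be a non-zero linear form on the second factor, with coefficients in $\Qb(t)$, which vanishes at $s=t$. Put
$$\kappa(\ell_0,\dots,\ell_5)=[\PP\times\PP,\ \omega_t(\ell_0,\ell_1,\ell_2,\ell_3)\wedge\omega_s(\ell_*,\ell_3,\ell_4,\ell_5)].$$
Multiplying $\ell_*$ by an element of $\Qb(t)^\times$ changes $\kappa$ by a product with
$$[\PP,(\ell_4/\ell_3)\wedge(\ell_5/\ell_3)]\in\L(\Qb,1)_0=0.$$
The diagonal action of $SL_2(\Qb)$ preserves $\ell_*$ up to such a factor. So $\kappa$ is invariant. The coboundary of the cochain $\omega_s(\ell_*,\cdot,\cdot,\cdot)$ is $\omega_s$. By the Leibniz rule, $\delta\kappa=-\mathfrak b\cup\mathfrak b$. This proves the claim.

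Write $\alpha=\mathfrak b_*(y)$ and $\alpha'=\mathfrak b_*(y')$ with $y,y'\in H_3(SL_2(F))$, where $F$ is a totally imaginary number field. By the theorem of Borel and Yang \cite{BY}, the ring $H^*(SL_2(F),\R)$ is isomorphic to the continuous cohomology of $SL_2(F\otimes\R)$. So it is an exterior algebra on finitely many generators of degree $3$. Dually, there is $\gamma\in H_6(SL_2(F))$ whose coproduct has component $y\otimes y'-y'\otimes y$ in $H_3\otimes H_3$. Then
$$0=(\mathfrak b\cup\mathfrak b)(\gamma)=\alpha\cdot\alpha'-\alpha'\cdot\alpha=2\,\alpha\cdot\alpha'.\qedhere$$
\end{proof}

\subsection{The proof of Theorem \ref{th:main}}

We use Borel's theorem in the following form \cite{Bor,Bur}. Let $F$ be a number field and $m\ge2$. Then $H^j(F,\Q(m))=0$ for $j\ne1$. The regulators at the embeddings $\sigma\colon F\to\C$ identify $H^1(F,\Q(m))\otimes\R$ with the space of real functions $u$ on the set of embeddings satisfying $u(\bar\sigma)=(-1)^{m-1}u(\sigma)$.

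(1) Let $A,A'\in\N(\Qb,2)_1$ be cocycles. Since $H^2(\Qb,\Q(4))=0$, there is $Z\in\N(\Qb,4)_1$ with $dZ=A\cdot A'$. By Proposition~\ref{prop:zero}, $dW(Z)=0$. Define $\iota(A\wedge A')$ to be the class of $W(Z)$ in $Q^1(\Qb,4)$.

This class does not depend on $Z$, and it is bilinear and skew-symmetric in $A,A'$. If $A=dX$, we can take $Z=X\cdot A'$, and then $W(Z)=0$ because $\L(\Qb,2)_0=0$. So $\iota$ is well defined. It is clearly Galois-equivariant.

Suppose that $\iota(x)$ vanishes in $Q^1(K,4)$, with $K$ algebraically closed. We may assume that $K$ is countable. Then any two embeddings $\sigma,\tau\colon\Qb\to\C$ extend to $K$. The functional $\lambda$ of Theorem~\ref{th:lambda} kills the images of the cocycles of $\N(K,4)_1$. As $\L(K,4)_0=0$, it is defined on $Q^1(K,4)$. The same theorem gives
$$0=\lambda(\iota(x))=10\,(P_\sigma\wedge P_\tau)(x).$$
Let $x\in\L^2K_3(F)$ for a number field $F$. By Borel's theorem, the functionals $P_\sigma$ span the dual of $K_3(F)\otimes\R$. So the $P_\sigma\wedge P_\tau$ span the dual of its exterior square, and $x=0$.

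(2) Let $x\in\L^2K_3(\Qb)$ be Galois-invariant. Represent $\iota(x)$ by a cocycle over a Galois number field, take its trace to $\Q$, and divide by the degree. This shows that $\iota(x)$ comes from $Q^1(\Q,4)$. The map $Q^1(\Q,4)\to Q^1(\overline K,4)$ factors through $Q^1(K,4)$. By (1), it is enough to show that the invariants in $\L^2K_3(\Qb)$ form an infinite-dimensional space.

Let $q=2k+1$ be a prime, let $F$ be the splitting field of $t^q-2$, and let $G$ be its Galois group. The action of $G$ on the roots is doubly transitive. So the real permutation representation is $\R\oplus U$ with $U$ absolutely irreducible. The $(-1)$-eigenspace of complex conjugation $c$ on $U$ has dimension $k$. By Borel's theorem, $K_3(F)\otimes\R$ is induced from the sign character of $\{1,c\}$. Hence it contains $U\otimes\R^k$. Its exterior square contains $\Sym^2U\otimes\L^2\R^k$, and so has at least $k(k-1)/2$ independent invariants. This number is unbounded. \qed

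\subsection{The proofs of Theorem \ref{th:range}(2) and Corollary \ref{cor}}

\begin{proof}[The proof of Theorem \ref{th:range}(2)]
By Theorem~\ref{th:main}, it is enough to construct a surjection $Q^{j+1}(K(t),m+1)\to Q^j(K,m)$. Define
$$\res\colon\L(K(t),m+1)_{j+1}\to\L(K,m)_j,\qquad\res[L,a]=\sum_{\nu(t)>0}[K(\nu),\partial_\nu a],$$
where $\nu$ runs over divisorial valuations of $L/K$. By the proof of Lemma~\ref{lem:inv}, this map is well defined. On an snc model over $\PP_K$ it is the sum over the components of the fibre $t=0$. Double residues anticommute, so $\res$ anticommutes with $d$. For a cocycle $z$ over $K$, the element $t\cdot z$ is a cocycle and $\res(t\cdot z)=z$. So $\res$ is surjective on cohomology.

It remains to check that $\res$ preserves the image of $W$. By the localization theorem \cite{Bl}, every motivic class over $K(t)$ is represented by a cocycle $Z$ whose closure $\overline Z\subset\mathbb A^1\times\square^n$ is admissible. The boundary $d\overline Z$ lies over finitely many closed points of $\mathbb A^1$. Its part $Z_0$ over $t=0$ is a cocycle of $\N(K,m)$. The proof of Lemma~\ref{lem:inv}(3) gives $\res W(Z)=W(Z_0)$.
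\end{proof}

\begin{proof}[The proof of Corollary \ref{cor}]
Weight $4$ is covered by Theorem~\ref{th:main}. Let $1\le m\le3$. In degrees $j\le0$ both cohomology groups vanish, by Borel's theorem and Theorem~\ref{th:tensor}. The degrees $j\ge m-1$ are covered by \cite{B2}. This leaves $m=3$, $j=1$. Here $W$ is surjective by Theorem~\ref{th:range}(1). Its compositions with $\mathcal P_3$ at the complex embeddings are non-zero multiples of the regulators \cite{G05,BFT}. So it is injective by Borel's theorem.
\end{proof}

\begin{thebibliography}{BFT11}

\bibitem[Blo94]{Bl} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. 3 (1994).

\bibitem[BK94]{BK} S.~Bloch, I.~Kriz, \emph{Mixed Tate motives}, Ann. of Math. 140 (1994).

\bibitem[Bol23]{B1} V.~Bolbachan, \emph{Higher Chow groups and not necessarily admissible cycles}, arXiv:2311.07567.

\bibitem[Bol24a]{B2} V.~Bolbachan, \emph{On Goncharov's conjecture in next to Milnor degree}, arXiv:2404.06271.

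\bibitem[Bol24b]{B3} V.~Bolbachan, \emph{On functional equations for Chow polylogarithms}, arXiv:2411.03889.

\bibitem[Bor74]{Bor} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[BY94]{BY} A.~Borel, J.~Yang, \emph{The rank conjecture for number fields}, Math. Res. Lett. 1 (1994).

\bibitem[Bur02]{Bur} J.~I.~Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem[BFT11]{BFT} J.~I.~Burgos Gil, E.~Feliu, Y.~Takeda, \emph{On Goncharov's regulator and higher arithmetic Chow groups}, Int. Math. Res. Not. (2011); arXiv:0909.5296.

\bibitem[DS82]{DS} J.~Dupont, C.-H.~Sah, \emph{Scissors congruences II}, J. Pure Appl. Algebra 25 (1982).

\bibitem[GM99]{GM} H.~Gangl, S.~M\"uller-Stach, \emph{Polylogarithmic identities in cubical higher Chow groups}, Proc. Sympos. Pure Math. 67, 1999.

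\bibitem[GS06]{GS} P.~Gille, T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Gon05]{G05} A.~B.~Goncharov, \emph{Polylogarithms, regulators, and Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005).

\bibitem[Gon19]{G19} A.~B.~Goncharov, \emph{Hodge correlators}, J. Reine Angew. Math. 748 (2019).

\bibitem[Lev94]{Lev} M.~Levine, \emph{Bloch's higher Chow groups revisited}, Ast\'erisque 226 (1994).

\bibitem[Tot92]{Tot} B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory}, $K$-Theory 6 (1992).

\end{thebibliography}
\end{document}
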